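\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Sympeo}{\mathrm{Sympeo}}
\newcommand{\flux}{\mathrm{Flux}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title[Commuting symplectomorphisms and quadrilaterals]{Commuting symplectomorphisms on a surface and areas of geodesic quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\omega)$ be a closed symplectic surface of genus at least two. Kawasaki, Kimura, Matsushita and Mimura proved that the fluxes of commuting elements $f,g\in\Symp_0(S,\omega)$ have zero cup product. We give a short proof which uses no quasimorphisms. By Stokes' theorem, the cup product is the integral over $S$ of the signed area of the geodesic quadrilateral with vertices $x,fx,fgx,gx$ in the hyperbolic plane. These areas are uniformly bounded, whereas replacing $f$ with $f^n$ multiplies the cup product by $n$. We also give an elementary proof of the $C^0$-version of the theorem.
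\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main theorem}

Let $S$ be a closed connected surface of genus $l\geq 2$, oriented by a symplectic form $\omega$. We write $\Symp_0(S,\omega)$ for the identity component of its symplectomorphism group. If $\{h_t\}_{t\in[0,1]}$ is a symplectic isotopy from the identity to $h$, generated by vector fields $X_t$, then the class
\[
\flux_\omega(h)=\int_0^1[\iota_{X_t}\omega]\,dt\in H^1(S;\RR)
\]
depends only on $h$. This defines the \emph{flux homomorphism} on $\Symp_0(S,\omega)$; see \cite{Ban,MS}. The intersection form on $H^1(S;\RR)$ is denoted by $\bb(v,w)=\langle v\smile w,[S]\rangle$.

The purpose of this paper is to give a short proof of the following theorem of Kawasaki, Kimura, Matsushita and Mimura.

\begin{thm}[Main theorem, {\cite[Theorem 1.1]{KKMM}}]\label{thm=main}
Let $(S,\omega)$ be a closed connected symplectic surface of genus at least two. If $f,g\in\Symp_0(S,\omega)$ commute, then
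\[
\flux_\omega(f)\smile\flux_\omega(g)=0.
\]
\end{thm}

The analogous statement for open surfaces follows from a formula of Rousseau \cite[Proposition 4.1]{Rou}, which expresses the cup product as the Calabi invariant of $[f,g]$. On a closed surface there is no Calabi homomorphism, and a different argument is needed. We recall one consequence drawn in \cite{KKMM}.

\begin{cor}\label{cor=abelian}
The fluxes of the elements of an abelian subgroup of $\Symp_0(S,\omega)$ span a subspace of dimension at most $l$.
\end{cor}

\begin{proof}[Proof of Corollary~$\ref{cor=abelian}$ modulo Theorem~$\ref{thm=main}$]
The span is isotropic for the non-degenerate form $\bb$ on a space of dimension $2l$.
\end{proof}

\subsection{Strategy of the proof}

Fix a hyperbolic metric on $S$. Commuting elements $f,g\in\Symp_0(S,\omega)$ have canonical commuting lifts to the universal cover $\HH$. Let $A_{f,g}(x)$ be the signed $\omega$-area of the geodesic quadrilateral in $\HH$ with successive vertices $x,fx,fgx,gx$. It descends to a function on $S$ (see Subsection~\ref{subsec=hyp}). The proof rests on one identity.

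\begin{thm}[Area formula]\label{thm=area}
If $f,g\in\Symp_0(S,\omega)$ commute, then
\[
\bb\bigl(\flux_\omega(f),\flux_\omega(g)\bigr)=\int_S A_{f,g}\,\omega .
\]
\end{thm}

We obtain it by applying Stokes' theorem to the square of an exact $2$-form on $[0,1]^2\times S$. Hyperbolic triangles have area less than $\pi$, so the right-hand side is bounded independently of $f$ and $g$. The left-hand side is multiplied by $n$ when $f$ is replaced with $f^n$, and hence it must vanish.

Let us compare this with the earlier proofs. The proof in \cite{KKMM} has three ingredients. The first is Py's Calabi quasimorphism $\mu_P$ \cite{Py}, together with its Calabi property for annuli. The second is an explicit family of symplectomorphisms, which shows that $\mu_P$ does not extend to certain subgroups of $\Symp_0(S,\omega)$. The third is an extension theorem for invariant quasimorphisms. Later, Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite[Theorem 1.2]{KKMMM} showed that $\mu_P([f,g])$ is uniformly close to $\bb(\flux_\omega(f),\flux_\omega(g))$ for all $f$ and $g$, which again implies Theorem~\ref{thm=main}. They also treated Shelukhin's quasimorphism. Our proof uses none of these results, nor the simple connectivity of $\Symp_0(S,\omega)$. On the other hand, we do not reprove the results on quasimorphisms in those two papers.

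The closest antecedent of our argument is a computation of Kotschick and Morita \cite[Section 3]{KM}. They determined the transverse symplectic class of a foliated $S$-bundle with holonomy in $\Symp_0(S,\omega)$ from the vanishing of its square, and the cup product of fluxes appears as one of its K\"unneth components. Theorem~\ref{thm=area} may be viewed as an explicit form of that computation for bundles over the torus, and we prove it from scratch. What we add is the expression of this component through geodesic quadrilaterals, which makes its boundedness evident. The bound itself is the classical one behind the boundedness of the area class \cite{Gr,BG}. Boundedness of $[\omega]$ was applied to flux groups by K\k{e}dra, Kotschick and Morita \cite{KeKM}. Averaged volumes of geodesic simplices were studied as bounded cocycles on transformation groups by Brandenbursky and Marcinkowski \cite{BM}.

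\subsection{$C^0$-version of the Main Theorem}

Let $\Sympeo_0(S,\omega)$ be the identity component of the $C^0$-closure of the symplectomorphism group in $\Homeo(S)$. Its elements preserve area, and they are isotopic to the identity because $\Homeo(S)$ is locally path-connected. Every homeomorphism $h$ with these two properties has a \emph{mass flow} in the sense of Fathi \cite{Fa}. We write $\theta_\omega(h)\in H^1(S;\RR)$ for its Poincar\'e dual. The homomorphism $\theta_\omega$ extends $\flux_\omega$.

\begin{thm}[Main theorem in the $C^0$ setting, {\cite[Theorem 1.12]{KKMM}}]\label{thm=C0}
Let $(S,\omega)$ be as in Theorem~$\ref{thm=main}$. Let $f$ and $g$ be area-preserving homeomorphisms of $S$ isotopic to the identity, for instance elements of $\Sympeo_0(S,\omega)$. If $f$ and $g$ commute, then
\[
\theta_\omega(f)\smile\theta_\omega(g)=0.
\]
\end{thm}

In addition to the ingredients listed above, the proof in \cite{KKMM} uses a quasimorphism of Brandenbursky \cite{Bra} and the continuity criterion of Entov, Polterovich and Py \cite{EPP}. We show instead that the area formula remains true for homeomorphisms, with winding numbers in place of differential forms.

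\subsection*{Organization of the paper}
Section~\ref{section=prelim} fixes the notation and recalls two standard facts. Theorems~\ref{thm=area} and \ref{thm=main} are proved in Section~\ref{section=main}. Section~\ref{section=C0} contains the proof of Theorem~\ref{thm=C0}, and it is not needed for Theorem~\ref{thm=main}.

The pull-backs of $\omega$ to $\HH$ and to $[0,1]^2\times S$ under the projections onto $S$ are again denoted by $\omega$.

\section{Preliminaries}\label{section=prelim}

\subsection{Hyperbolic geometry}\label{subsec=hyp}

Write $S=\HH/\Gamma$, where $\Gamma$ is the deck group. For $x,y\in\HH$, let $[x,y]$ be the oriented geodesic segment from $x$ to $y$, with constant speed parametrization $[x,y]_t$, $t\in[0,1]$. The point $[x,y]_t=\exp_x(t\exp_x^{-1}y)$ depends smoothly and $\Gamma$-equivariantly on $(t,x,y)$.

An isotopy of $S$ from the identity to $h$ lifts to an isotopy of $\HH$ which starts at the identity and commutes with $\Gamma$. Since $\Gamma$ has trivial center, $h$ has only one lift commuting with $\Gamma$. We denote this lift by $h$ as well. By uniqueness, lifting respects composition, so commuting maps have commuting lifts.

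Let $f$ and $g$ be commuting homeomorphisms isotopic to the identity. For $x\in\HH$, consider the closed polygon
\[
Q(x)=[x,fx]+[fx,fgx]+[fgx,gx]+[gx,x].
\]
We define $A_{f,g}(x)$ as the integral of $\omega$ over any smooth $2$-chain in $\HH$ bounded by $Q(x)$. This is a continuous $\Gamma$-invariant function of $x$. Let $\kappa$ be the maximum on $S$ of the ratio of $\omega$ to the hyperbolic area form. The polygon $Q(x)$ bounds the sum of two oriented geodesic triangles, each of hyperbolic area less than $\pi$. Hence
\begin{equation}\label{eq=bound}
|A_{f,g}(x)|\leq 2\pi\kappa .
\end{equation}

\subsection{Symplectic geometry}

The flux through a loop is the area which the loop sweeps out. We may let it move along geodesics.

\begin{lem}\label{lem=flux}
Let $h\in\Symp_0(S,\omega)$, and let $H\colon[0,1]\times S\to S$ be induced by $(t,x)\mapsto[x,hx]_t$. Then, for every smooth loop $c$ in $S$,
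\[
\langle\flux_\omega(h),[c]\rangle=\int_{[0,1]\times c}H^*\omega .
\]
\end{lem}

\begin{proof}
If $H$ is replaced with a symplectic isotopy $(t,x)\mapsto h_tx$ from the identity to $h$, the right-hand side becomes $\int_0^1\bigl(\int_{h_t(c)}\iota_{X_t}\omega\bigr)dt$, which equals the left-hand side. The segments from $h_tx$ to $[x,hx]_t$ give a homotopy between the two maps relative to $\{0,1\}\times S$. By Stokes' theorem, the two integrals agree.
\end{proof}

\section{Proofs of Theorem \ref{thm=area} and the Main Theorem}\label{section=main}

Let $f,g\in\Symp_0(S,\omega)$ commute, and set $v=\flux_\omega(f)$ and $w=\flux_\omega(g)$.

\subsection{Proof of Theorem \ref{thm=area}}

Orient $W=[0,1]^2\times S$ by $ds\wedge dt\wedge\omega$. The equivariant formula
\[
\Phi(s,t,x)=\bigl[\,[x,fx]_s\,,\,[gx,fgx]_s\,\bigr]_t
\]
defines a smooth map $\Phi\colon W\to S$. Set $\beta=\Phi^*\omega-\omega$. We compute $\int_W\beta\wedge\beta$ in two ways.

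First, $\Phi^*\omega$ and $\omega$ are both pulled back from a surface, so their squares vanish. For fixed $x$, the lifted square $\Phi(\cdot,\cdot,x)$ has boundary $Q(x)$. Thus Fubini's theorem gives
\begin{equation}\label{eq=first}
\int_W\beta\wedge\beta=-2\int_W\Phi^*\omega\wedge\omega=-2\int_SA_{f,g}\,\omega .
\end{equation}

Secondly, the closed form $\beta$ restricts to zero on the deformation retract $\{(0,0)\}\times S$ of $W$. Hence $\beta=d\eta$ for a $1$-form $\eta$, and
\[
\int_W\beta\wedge\beta=\int_{\partial W}\eta\wedge\beta .
\]
Let $\eta_{st}$ be the restriction of $\eta$ to $\{(s,t)\}\times S$. The forms $\eta_{00}$, $\eta_{10}$ and $\eta_{01}$ are closed, because $\mathrm{id}$, $f$ and $g$ preserve $\omega$. By Lemma~\ref{lem=flux} and Stokes' theorem on the cylinders $[0,1]\times\{0\}\times c$ and $\{0\}\times[0,1]\times c$, we have
\[
[\eta_{10}]-[\eta_{00}]=v,\qquad [\eta_{01}]-[\eta_{00}]=w .
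\]

Parametrize the faces $s=0$ and $s=1$ of $W$ by $[0,1]\times S$, using
\[
j_0(t,x)=(0,t,x),\qquad j_1(t,x)=(1,t,f^{-1}x).
\]
Since $fg=gf$, both $\Phi\circ j_0$ and $\Phi\circ j_1$ send $(t,x)$ to $[x,gx]_t$. Since $f$ preserves $\omega$, it follows that $j_1^*\beta=j_0^*\beta$. Therefore $\alpha=j_1^*\eta-j_0^*\eta$ is closed. Its restriction to $\{0\}\times S$ is $(f^{-1})^*\eta_{10}-\eta_{00}$, which represents $v$ because $f$ acts trivially on cohomology. Hence its restriction to $\{1\}\times S$ also represents $v$. The two faces together contribute
\begin{align*}
\int_{[0,1]\times S}\bigl(j_1^*(\eta\wedge\beta)-j_0^*(\eta\wedge\beta)\bigr)
&=\int_{[0,1]\times S}\alpha\wedge d(j_0^*\eta)\\
&=-\int_{[0,1]\times S}d(\alpha\wedge j_0^*\eta)\\
&=-\bb\bigl(v,[\eta_{01}]-[\eta_{00}]\bigr)=-\bb(v,w).
\end{align*}
The faces $t=0$ and $t=1$, parametrized by $(s,0,x)$ and $(s,1,g^{-1}x)$, are treated in the same way. The roles of $f$ and $g$ are exchanged and the boundary orientations are reversed, so they contribute $\bb(w,v)=-\bb(v,w)$. We conclude that
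\[
\int_W\beta\wedge\beta=-2\,\bb(v,w).
\]
Comparison with \eqref{eq=first} proves Theorem~\ref{thm=area}. \qed

\subsection{Proof of the Main Theorem}

For every positive integer $n$, the map $f^n$ commutes with $g$ and has flux $nv$. By Theorem~\ref{thm=area} and \eqref{eq=bound},
\[
n\,|\bb(v,w)|=\Bigl|\int_SA_{f^n,g}\,\omega\Bigr|\leq 2\pi\kappa\int_S\omega .
\]
Hence $\bb(v,w)=0$, that is, $v\smile w=0$. This proves Theorem~\ref{thm=main}. \qed

\begin{remark}
Consider the translations of the flat torus $\RR^2/\ZZ^2$ by vectors $a,b\in\RR^2$, with their linear isotopies. Then both sides of the area formula equal $\det(a,b)$. What fails in genus one is the bound \eqref{eq=bound}.
\end{remark}

\section{Proof of the $C^0$-version of the Main Theorem}\label{section=C0}

Let $f$ and $g$ be commuting homeomorphisms as in Theorem~\ref{thm=C0}. We express the difference between the two sides of the area formula as the integral of a winding number (Lemma~\ref{lem=K1}), and then show that this integral is zero (Lemma~\ref{lem=zero}). Averaging winding numbers over pairs of points is familiar from the interpretation of the Calabi invariant due to Fathi and Gambaudo--Ghys; see \cite{GG}. Lemma~\ref{lem=crossing} is in the spirit of Schwartzman's asymptotic cycles \cite{Sch}, and Lemma~\ref{lem=zero} is akin to the vanishing of self-intersections of foliation cycles \cite{HM,Mi}. No result of these papers is used.

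Let $\mu$ be the measure defined by $\omega$, on $S$ or on $\HH$. We say that a locally bounded measurable function $U$ on $\HH$ has \emph{periods} $a\in H^1(S;\RR)$ if $U\circ\gamma-U=\langle a,[\gamma]\rangle$ almost everywhere for every $\gamma\in\Gamma$. For such $U$, the mass flow $\rho(h)\in H_1(S;\RR)$ satisfies
\begin{equation}\label{eq=mass}
\langle a,\rho(h)\rangle=\int_S\bigl(U(hx)-U(x)\bigr)\,d\mu(x).
\end{equation}
For continuous $U$ this is the definition of $\rho(h)$. The general case follows because two functions with the same periods differ by a bounded function on $S$, and $h$ preserves $\mu$. Writing a dot for intersection numbers, we have $\bb(\theta_\omega(f),\theta_\omega(g))=\rho(f)\cdot\rho(g)$.

We identify $\HH$ with the Klein disc in $\CC$, respecting orientations. Geodesic segments are then straight, and hyperbolic balls are convex. Two oriented segments $\sigma$ and $\tau$, neither containing an endpoint of the other, have an intersection number $\sigma\cdot\tau\in\{0,\pm1\}$.

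Let $Z=(\HH\times\HH)/\Gamma$ be the quotient by the diagonal action, with the measure $\nu$ induced by $\mu\times\mu$. To integrate over $Z$, one lets either variable run over $\HH$ and the other over a fundamental domain. Applying $f$ or $g$ to either coordinate preserves $\nu$. For the hyperbolic distance $d$ and $r>0$, we set
\[
V(r)=\nu\{(x,y)\mid d(x,y)\leq r\}<\infty .
\]
The lifts $f$ and $g$ move points by a bounded distance. Hence the integrands in the next two lemmas are bounded and supported in a set of this form.

\begin{lem}\label{lem=crossing}
We have $\displaystyle\int_Z[x,fx]\cdot[y,gy]\,d\nu=\rho(f)\cdot\rho(g)$.
\end{lem}

\begin{proof}
Call $y\in\HH$ \emph{generic} if $y\notin[x,fx]$ for almost every $x$. This condition is $\Gamma$-invariant, and by Fubini's theorem almost every point is generic. For generic $y$ and $y'$, set
\[
F(y,y')=\int_{\HH}[x,fx]\cdot[y,y']\,d\mu(x).
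\]
If $T$ is a triangle with generic vertices, then $[x,fx]\cdot\partial T=\mathbf 1_T(x)-\mathbf 1_T(fx)$ almost everywhere, and this function has integral zero. Hence $F(y,y')=U(y')-U(y)$, where $U=F(o,\cdot)$ for a fixed generic point $o$. The function $U$ is measurable and locally bounded.

We compute its periods. Fix $\gamma\in\Gamma$ and a generic $y$. The locally finite cycle $C=\sum_{\delta\in\Gamma}\delta[y,\gamma y]$ is the preimage of a loop in $S$ of class $[\gamma]$. For $x\notin C$, let $U'(x)$ be the intersection number with $C$ of a path to $x$ from a fixed point outside $C$. Then $U'(\delta x)-U'(x)=[\delta]\cdot[\gamma]$ for $\delta\in\Gamma$. Cutting $\HH$ into fundamental domains and applying \eqref{eq=mass} to $U'$, we get
\begin{align*}
U(\gamma y)-U(y)&=\int_S[x,fx]\cdot C\,d\mu(x)\\
&=\int_S\bigl(U'(fx)-U'(x)\bigr)\,d\mu(x)=\rho(f)\cdot[\gamma].
\end{align*}
The integral in the statement is $\int_S\bigl(U(gy)-U(y)\bigr)\,d\mu(y)$. By \eqref{eq=mass} applied to $U$, it equals $\rho(f)\cdot\rho(g)$.
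\end{proof}

Let $X=\{(x,y)\in\HH\times\HH\mid x\neq y\}$. The \emph{winding} of a path in $X$ is the total change of $\frac1{2\pi}\arg(y-x)$ along it. For a loop, it is an integer which depends only on the free homotopy class. In particular, the winding of a loop is unchanged by $\Gamma$, whose elements are isotopic to the identity of $\HH$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $x$ and $y$ stay in two disjoint closed balls, then $y-x$ stays on one side of a line through $0$. So the winding has absolute value less than $1/2$, and it is zero for a loop.
\end{itemize}

For $h\in\{f,g\}$ and $z=(x,y)$, the \emph{$h$-step} from $z$ to $hz=(hx,hy)$ is the path which first moves $x$ along $[x,hx]$ and then moves $y$ along $[y,hy]$. Assign the point $f^ig^jz$ to the vertex $(i,j)$ of the grid $\ZZ^2$, and assign $f$-steps and $g$-steps to the horizontal and vertical edges, respectively. For almost every $z$, all these steps lie in $X$. The counterclockwise boundary of $[0,n]^2$ then gives a loop $\ell_n(z)$ in $X$ made of $4n$ steps, half of them run backwards. Its winding $K_n(z)$ defines a measurable function on $Z$. Since interior edges cancel,
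\begin{equation}\label{eq=sum}
K_n(z)=\sum_{0\leq i,j<n}K_1(f^ig^jz).
\end{equation}

\begin{lem}\label{lem=K1}
We have $\displaystyle\int_ZK_1\,d\nu=2\int_SA_{f,g}\,\omega-2\,\rho(f)\cdot\rho(g)$.
\end{lem}

\begin{proof}
Let $\ind(Q,p)$ be the index of a closed polygon $Q$ around a point $p$. We claim that, almost everywhere,
\begin{equation}\label{eq=K1}
\begin{split}
K_1(x,y)={}&\ind(Q(x),y)+\ind(Q(y),fgx)\\
&+[fx,gfx]\cdot[y,fy]-[gx,fgx]\cdot[y,gy].
\end{split}
\end{equation}
The loop $\ell_1(z)$ is the difference of two paths from $z$ to $fgz$. The first consists of the four moves
\[
x\to fx,\qquad y\to fy,\qquad fx\to gfx,\qquad fy\to gfy .
\]
Exchange the two middle moves. The old path minus the new one is a loop along which the difference of the two points traces a parallelogram, with successive sides $fy-y$ and $-(gfx-fx)$. This parallelogram surrounds $0$ exactly when $[fx,gfx]$ and $[y,fy]$ cross, and its index is $[fx,gfx]\cdot[y,fy]$. The same exchange in the second path accounts for the last term of \eqref{eq=K1}. After both exchanges, there remains the cycle $Q(x)\times\{y\}+\{fgx\}\times Q(y)$. This proves \eqref{eq=K1}.

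Now $\int_\HH\ind(Q(x),y)\,d\mu(y)=A_{f,g}(x)$. By the invariance of $\nu$, each of the first two terms of \eqref{eq=K1} therefore has integral $\int_SA_{f,g}\,\omega$. By the same invariance and Lemma~\ref{lem=crossing}, the last two terms contribute $\rho(g)\cdot\rho(f)-\rho(f)\cdot\rho(g)=-2\,\rho(f)\cdot\rho(g)$.
\end{proof}

\begin{lem}\label{lem=zero}
We have $\displaystyle\int_ZK_1\,d\nu=0$.
\end{lem}

\begin{proof}
By \eqref{eq=sum}, $\int_ZK_n\,d\nu=n^2\int_ZK_1\,d\nu$. We estimate first the support of $K_n$ and then its size. Lift isotopies $\{f_t\}$ and $\{g_t\}$ from the identity to $f$ and $g$. Choose $L>0$ such that no $f_t$ or $g_t$ moves a point of $\HH$ by more than $L$.

In $\ell_n(z)$, replace each $h$-step from a pair $(x',y')$ with the trajectory $(h_tx',h_ty')$. The new loop lies in $X$ for \emph{every} $z=(x,y)\in X$, and it depends continuously on $z$. As $X$ is connected, its winding is independent of $z$. By $(*)$, this winding is zero when $d(x,y)>4nL$, and so it is always zero. Again by $(*)$, replacing a step does not change the winding if $d(x',y')>2L$. Thus $K_n(z)=0$ unless the two points are within distance $2L$ at one of the $4n$ boundary vertices. By the invariance of $\nu$,
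\begin{equation}\label{eq=support}
\nu\{K_n\neq0\}\leq 4nV(2L).
\end{equation}

Let $n=mk$ with positive integers $m$ and $k$, and cut $\ell_n(z)$ into $4m$ arcs of $k$ steps each. Call an arc \emph{close} if the two points are within distance $2kL$ at its start. Let $N(z)$ be the number of close arcs, so that $\int_ZN\,d\nu=4mV(2kL)$. Every arc consists of $2k$ straight moves, and hence its winding has absolute value at most $k$. For an arc which is not close, $(*)$ improves this bound to $1/2$. Therefore $|K_n|\leq 2m+kN$. Integrating over $\{K_n\neq0\}$ and using \eqref{eq=support}, we obtain
\[
\Bigl|\int_ZK_1\,d\nu\Bigr|
\leq\frac{8mnV(2L)+4nV(2kL)}{n^2}
=\frac{8V(2L)}{k}+\frac{4V(2kL)}{mk}.
\]
Let $m\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm=C0}$]
Lemmas~\ref{lem=K1} and \ref{lem=zero} give the area formula
\[
\bb\bigl(\theta_\omega(f),\theta_\omega(g)\bigr)=\int_SA_{f,g}\,\omega
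\]
for every commuting pair. Applying it to $(f^n,g)$ and using \eqref{eq=bound}, we see that $n\,|\bb(\theta_\omega(f),\theta_\omega(g))|\leq2\pi\kappa\int_S\omega$ for every positive integer $n$. Hence $\theta_\omega(f)\smile\theta_\omega(g)=0$.
\end{proof}

\end{document}
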